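\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Complex perturbations of the martingale transform]{Complex perturbations of Burkholder's martingale transform and a universal Bellman function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{d_k\}$ be a complex martingale difference sequence in $L^p[0,1]$, $1<p<\infty$, and let $\e_k=\pm1$. For arbitrary vectors $a,b$ in a complex normed space we determine the sharp constant in
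\[
\Big\|\sum_{k=0}^n(\e_ka+b)d_k\Big\|_p\le C\Big\|\sum_{k=0}^nd_k\Big\|_p
\]
as a finite-dimensional minimax of an elementary function. This includes the norm of the martingale transform plus any complex multiple of the identity. The result follows from a stronger one: every $p$-homogeneous, rotation invariant inequality for $\pm1$ transforms of complex martingales is a pointwise consequence of one explicit biconcave function. For the multipliers $\e_k+i\sigma$, $-1\le\sigma\le1$, we evaluate the constant in closed form.
\end{abstract}
\maketitle

\section{\bf Introduction}

Burkholder \cite{Bu1,Bu2} proved that the martingale transform $MT:\sum d_k\mapsto\sum\e_kd_k$ has the sharp $L^p$ bound $p^*-1=\max\{p-1,\frac1{p-1}\}$. The same number is the norm of the difference $R_1^2-R_2^2$ of the squares of the planar Riesz transforms, see \cite{GMS}. By the recent solution of Iwaniec's conjecture \cite{Ag}, it is also the norm of the Ahlfors--Beurling operator.

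Two kinds of perturbation of $MT$ have been studied. The first is quadratic. The main theorem of Boros, Janakiraman and Volberg \cite{BJV} is the sharp estimate
\begin{equation}\label{bjv}
\Big\|\sum_{k=0}^n\binom{\e_k}{\tau}d_k\Big\|_{L^p([0,1],\C^2)}\le((p^*-1)^2+\tau^2)^{\frac12}\Big\|\sum_{k=0}^nd_k\Big\|_{L^p([0,1],\C)}
\end{equation}
for $|\tau|\le\frac12$, and for all real $\tau$ if $p\ge2$. Its counterpart for Riesz transforms is in \cite{BSV}. Ivanisvili \cite{Iv}, working with real martingales, repaired a gap in the range $1<p<2$ and found the sharp constant there for all $\tau$.

The second kind is the linear perturbation $MT+\lambda I$, whose norm is posed as an open problem in \cite{BJV}. Choi \cite{Ch} solved the case $\lambda=\pm1$. Ba\~nuelos and Os\c{e}kowski \cite{BO} for real $\lambda$, and Yaroslavtsev \cite{Ya} for complex $\lambda$, showed that the best constant is the norm of $R_1^2-R_2^2+\lambda I$, without computing it. When $\lambda$ is not real, the operator does not preserve real functions and the problem cannot be reduced to real martingales. The analogous problem for the Hilbert transform is studied by Wu \cite{Wu}.

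We treat both perturbations together, with complex parameters and any norm on the target space.

\subsection{\bf The Bellman function and the main result}
Fix $1<p<\infty$ and put
\[
r=1-\frac2p,\qquad \om=\arcsin\frac1{\sqrt p},\qquad \zeta=e^{2i\om},\qquad \delta=\zeta-1=\frac2p\big(-1+i\sqrt{p-1}\big).
\]
Thus $\Re\zeta=r$. The \emph{lens}
\[
L=\{z\in\C:\Re(ze^{-i\om})>\max(1,|z|^2)\cos\om\}
\]
is bounded by the chord $[1,\zeta]$ and by an arc of the circle through $0,1,\zeta$. Let $L'$ be its complex conjugate. What remains of the closed unit disc is the convex set
\[
D=\{z:|z|\le1,\ \Re(ze^{i\om})\le\cos\om,\ \Re(ze^{-i\om})\le\cos\om\}.
\]

\begin{defi}
Let
\begin{equation}\label{defu}
u(z)=\begin{cases}
\frac p2(\Re z-r),& z\in D,\\[2pt]
\frac p2|z|^{p-2}(\Re z-r|z|^2),& 1/z\in D,\\[2pt]
\Big(\dfrac{\Im(\zeta\bar z)}{\Im\zeta}\Big)^{p-1}\Big|\dfrac{\zeta-1}{\zeta-z}\Big|^{p-2},& z\in L,
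\end{cases}
\end{equation}
and $u(z)=u(\bar z)$ on $L'$. With $\varsigma=1$ for $p\ge2$ and $\varsigma=-1$ for $p<2$, set
\[
U(x,y)=\varsigma|y|^pu(x/y)\quad(y\ne0),\qquad U(x,0)=-\tfrac12|p-2||x|^p.
\]
For $\alpha,\beta\in\C$ we write $U_{\alpha,\beta}(x,y)=U(\alpha x,\beta y)$.
\end{defi}

For real $x,y$, the function $U$ is a positive multiple of Burkholder's function $(|f|+|g|)^{p-1}(|g|-(p^*-1)|f|)$, where $f=x-\varsigma y$ and $g=x+\varsigma y$. For complex $x,y$ and $p\ne2$ it is a different function, and it depends on more than $|f|$ and $|g|$.

\begin{theorem}\label{main}
Let $1<p<\infty$ and let $a,b$ be vectors in a complex normed space $E$. For every complex martingale difference sequence $\{d_k\}$ in $L^p[0,1]$, all signs $\e_k$ and all $n$,
\[
\Big\|\sum_{k=0}^n(\e_ka+b)d_k\Big\|_{L^p([0,1],E)}\le C\Big\|\sum_{k=0}^nd_k\Big\|_{L^p([0,1],\C)},
\]
where
\begin{equation}\label{formula}
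C^p=\min_{\alpha,\beta\in\C}\ \sup_{w\in\C}\Big\{\|wa+b\|_E^p-U\big(\alpha(1+w),\beta(1-w)\big)\Big\}.
\end{equation}
The constant is sharp.
\end{theorem}

For $E=\C^2$, $a=(1,0)$ and $b=(\lambda,\tau)$, with $\lambda\in\C$ and $\tau\in\R$, we denote this constant by $C_p(\lambda,\tau)$. The quadratic perturbation \eqref{bjv} is the case $\lambda=0$, and the linear one is the case $\tau=0$.

The function $U$ does not depend on $a$, $b$ or $E$. In fact it decides all inequalities with the same homogeneity. Call $V:\C^2\to\R$ \emph{homogeneous} if it is continuous and $V(\gamma x,\gamma y)=|\gamma|^pV(x,y)$ for all $\gamma\in\C$. Given $d_0,\dots,d_n$ and the signs, put
\[
f^+=\sum_{\e_k=1}d_k,\qquad f^-=\sum_{\e_k=-1}d_k.
\]

\begin{theorem}\label{universal}
Let $1<p<\infty$ and let $V$ be homogeneous. The inequality
\begin{equation}\label{ineq}
\E V(f^+,f^-)\le0
\end{equation}
holds for all finite complex martingale difference sequences in $L^p[0,1]$ and all signs if and only if $V\le U_{\alpha,\beta}$ on $\C^2$ for some $\alpha,\beta\in\C$.
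\end{theorem}

The closest results of this type that we know are the extremality theorems for Burkholder's function in \cite[Theorem 8.1]{AIPS} and \cite[Section 4]{GK}. They concern isotropic rank-one concave functions, which in the plane depend only on two moduli. No such assumption is made here.

For imaginary $\lambda$ of moderate size the constant has a closed form.

\begin{theorem}\label{closed}
Let $\sigma\in\R$ and
\[
A=\tfrac12\Big(p^*-1+\frac1{p^*-1}\Big),\quad B=\tfrac12\Big(p^*-1-\frac1{p^*-1}\Big),\quad N=B+\sqrt{A^2+\sigma^2}.
\]
If $|\sigma|\le1$, then $C_p(i\sigma,0)=N$ for $1<p<\infty$, and $C_p(i\sigma,\tau)=(N^2+\tau^2)^{\frac12}$ for $2\le p<\infty$ and all $\tau\in\R$. If $p\ne2$ and $|\sigma|>2A\sqrt{p-1}/|p-2|$, then $C_p(i\sigma,0)>N$.
\end{theorem}

For real $d_k$, the left side of \eqref{bjv} with $\tau=\sigma$ is $\|\sum(\e_k+i\sigma)d_k\|_p$. Since $N^2>(p^*-1)^2+\sigma^2$ when $\sigma\ne0$ and $p\ne2$, the constant in \eqref{bjv} does not survive for this operator on complex martingales. We do not locate the exact value of $\sigma$ at which the closed form stops being valid. Formula \eqref{formula} holds on both sides of it.

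Yaroslavtsev \cite[(1.2)]{Ya} proved that, for $a_1,a_2\in\C$, the norm of $a_1R_1^2+a_2R_2^2$ on $L^p(\R^2,\C)$ is the best $L^p$ constant for transforms of complex martingales by sequences with values in $\{a_1,a_2\}$. This gives at once the following.

\begin{cor}
For $1<p<\infty$ and $\lambda\in\C$, the norm of $R_1^2-R_2^2+\lambda I$ on $L^p(\R^2,\C)$ is the constant $C_p(\lambda,0)$ given by \eqref{formula}. In particular,
\[
\|R_1^2+iR_2^2\|_{p\to p}=\frac{B+\sqrt{A^2+1}}{\sqrt2}.
\]
\end{cor}

\subsection{\bf Outline of the argument}
In Section \ref{properties} we reduce \eqref{ineq} to the existence of a biconcave majorant. In Section \ref{candidate} we check that $U$ is biconcave. The main work is in Section \ref{domination}, where we show that every homogeneous biconcave function lies below some $U_{\alpha,\beta}$. This takes the place of a construction of extremal martingales. Theorems \ref{main} and \ref{universal} follow in Section \ref{proofs}. The estimates needed for Theorem \ref{closed} are in the Addendum.

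\subsection{\bf Properties of Bellman functions}\label{properties}
Let $\B$ be the class of homogeneous functions on $\C^2$ that are concave in each of the two complex variables. It is a convex cone, invariant under $W\mapsto W(\alpha x,\beta y)$. Let $\Sp$ be the unit sphere of $\C^2$. The next proposition is Burkholder's method \cite{Bu1}.

\begin{prop}\label{burk}
A homogeneous $V$ satisfies \eqref{ineq} for all $\{d_k\}$ and $\{\e_k\}$ if and only if $V\le W$ for some $W\in\B$.
\end{prop}

\begin{proof}
If $W\in\B$, then $W(\cdot,0)$ and $W(0,\cdot)$ are even and concave and vanish at $0$, so they are nonpositive. Each $d_k$ changes only one of $f^+,f^-$. By the conditional Jensen inequality, $\E W(f^+,f^-)$ does not increase with $n$, and it is nonpositive for $n=0$.

Conversely, let $W(x,y)=\sup\E V(x+f^+,y+f^-)$, the supremum being over all signs and all finite sequences of simple martingale differences with $d_0=0$. Then $V\le W$, $W(0,0)=0$, and $W$ scales as $V$ does. By inserting zero differences we can give any two competitors the same signs. Placing rescaled copies of them on two complementary intervals, after a first step in one variable, shows that $W$ is concave in each variable. Hence $\sum W(\pm x,\pm y)\le0$, and $W$ is finite. Finally, the finite concave functions $W(\cdot,1)$ and $W(1,\cdot)$ are continuous, and so is $W$.
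\end{proof}

\begin{prop}\label{prop}
Let $W\in\B$.

(i) $W$ is a uniform limit on $\Sp$ of members of $\B$ that are smooth where $xy\ne0$.

(ii) $W(r,1)+W(1,r)\le0$.
\end{prop}

\begin{proof}
For (i), average $W(\gamma x,y)$ against a smooth probability density concentrated near $\gamma=1$. In (ii) we may then assume that $W$ is smooth at $(1,1)$. Concavity and Euler's identity bound the sum by $2W(1,1)+(r-1)pW(1,1)=0$.
\end{proof}

If $p=2$, then $U(x,y)=\Re(x\bar y)$, which belongs to $\B$. Any $W\in\B$ satisfies $W(x,1)\le W(0,1)+\Re(\alpha x)\le\Re(\alpha x)$ for some $\alpha$, so $W\le U_{\alpha,1}$. This proves Theorem \ref{universal} for $p=2$. In the next two sections $p\ne2$.

\section{\bf Concavity of the Bellman function candidate}\label{candidate}

The first two lines of \eqref{defu} describe a function that is affine in the smaller variable and gives equality in Proposition \ref{prop}(ii). This function fails to be biconcave near $x=y$, and the third line repairs it.

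\subsection{\bf Outside the lenses}
On $D$ the function $u$ is affine. If $z=Re^{i\phi}$ and $1/z\in D$, then $R-\cos\phi\ge|\sin\phi|/\sqrt{p-1}$. In the polar orthonormal frame, the Hessian of the second expression in \eqref{defu} is
\[
-\frac{p(p-2)}2R^{p-3}\begin{pmatrix}(p-1)(R-\cos\phi)&\sin\phi\\ \sin\phi&R-\cos\phi\end{pmatrix}.
\]
The matrix is positive semidefinite, so $\varsigma u$ is locally concave in this region.

\subsection{\bf Inside the lenses}
Write $z=\zeta(1-i\rho e^{i\psi})$ with $\rho>0$ and $|\psi|\le\pi$. The conditions defining $L$ become $\sin(\om+\psi)>0$ and $\sin(\om-\psi)>\rho\cos\om$. Thus $|\psi|<\om$ on $L$, and there
\begin{equation}\label{cone}
u=\rho\,h(\psi),\qquad h(\psi)=\frac1{2\sin\om}\Big(\frac{\cos\psi}{\cos\om}\Big)^{p-1}.
\end{equation}
The eigenvalues of the Hessian are $0$ and
\[
\frac{h+h''}{\rho}=\frac{(p-2)(p\sin^2\psi-1)\,h}{\rho\cos^2\psi}.
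\]
Since $p\sin^2\psi<1$, the function $\varsigma u$ is concave on $L$.

We will also need a second parametrization of the lens.

\begin{lemma}\label{param}
We have $z\in L$ if and only if $z=x/y$, where
\begin{equation}\label{lenspoint}
(x,y)=(1+\xi\delta,\,1+\eta\bar\delta),\qquad \xi,\eta>0,\quad Z:=1-\xi-\eta>0.
\end{equation}
At such a point $U(x,y)=\varsigma Z$.
\end{lemma}

\begin{proof}
For all real $\xi,\eta$ we have
\begin{equation}\label{ids}
\zeta y-x=Z\delta,\qquad \Im(\zeta y\bar x)=Z\,\Im\zeta,
\end{equation}
and, since $\delta=2ie^{i\om}\sin\om$,
\[
\Re(x\bar ye^{-i\om})=|x|^2\cos\om+2Z\xi\sin\om\,\Im\zeta=|y|^2\cos\om+2Z\eta\sin\om\,\Im\zeta.
\]
So if $Z>0$, then $x/y\in L$ exactly when $\xi,\eta>0$, and \eqref{ids} gives the value of $U$. Given $z\in L$, we have $\Im(\zeta\bar z)>0$. We can therefore choose the argument and then the modulus of $y$ so that \eqref{ids} holds with $x=zy$ and some $Z>0$. Then $\Im(\delta\bar x)=\Im\delta$. Hence $x=1+\xi\delta$ with $\xi$ real, and $y=1+(1-\xi-Z)\bar\delta$.
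\end{proof}

\subsection{\bf Gluing the pieces together}

\begin{prop}\label{concave}
$U\in\B$, and $U(x,y)=U(y,x)=U(\bar x,\bar y)$.
\end{prop}

\begin{proof}
The lens is invariant under $z\mapsto1/\bar z$, and \eqref{defu} gives $u(z)=u(\bar z)=|z|^pu(1/\bar z)$. This proves the symmetries. It remains to show that $\varsigma u$ is concave.

In the coordinates of \eqref{cone}, the chord $[1,\zeta]$ lies on the ray $\psi=-\om$, and on $D$ we have $u=\frac p2\rho\sin(\psi+2\om)$. On the chord both expressions equal $\rho/(2\sin\om)$. Their logarithmic derivatives in $\psi$ are $\cot\om$ and $(p-1)\tan\om$, which are also equal. Thus $u$ is $C^1$ across the open chord, and by symmetry across the other three sides of the lenses. It is continuous everywhere.

The last gluing curve is the arc $|z|=1$, $\Re z<r$. When we cross it outwards, the radial derivative of $\varsigma u$ jumps by $-\frac p2|p-2|(1-\Re z)<0$. Consequently $\varsigma u$ is concave on every line that avoids $1,\zeta,\bar\zeta$ and is transversal to the gluing curves. By continuity it is concave on all lines.
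\end{proof}

\section{\bf The candidate dominates every Bellman function}\label{domination}

\begin{theorem}\label{dominate}
For every $W\in\B$ there are $\alpha,\beta\in\C$ with $W\le U_{\alpha,\beta}$.
\end{theorem}

We first prove a linearized statement, in which the family $U_{\alpha,\beta}$ is replaced by its tangent space at $U$. This space has dimension three, and it is convenient to represent its dual by quadratic polynomials.

\subsection{\bf Labelling points by polynomials}
Write a real polynomial of degree at most two as $q(t)=[q]_0-[q]_1t+[q]_2t^2$, and put
\[
z(q)=[q]_0\zeta+[q]_1+[q]_2\bar\zeta=\zeta q(-\bar\zeta),\qquad q^*(t)=-q(-t),\qquad \tilde q(t)=t^2q(1/t).
\]
If $q(-1)=1$, the numbers $[q]_j$ are the barycentric coordinates of $z(q)$ with respect to $\zeta,1,\bar\zeta$. We attach \emph{labels} to certain points of $\C^2$ as follows.

(1) For $z\in D$, the point $(z,1)$ has the label $q$ with $q(-1)=1$ and $z(q)=z$.

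(2) The point \eqref{lenspoint} has the label $(\xi-(1-\xi)t)(1-\eta+\eta t)$.

(3) If $(x,y)$ has the label $q$, then $(y,x)$ has the label $q^*$.

\noindent The point $(\bar x,\bar y)$ then has the label $\tilde q$. By Lemma \ref{param}, every point of $\C^2$ is a complex multiple of a labelled point, and $U=\varsigma[q]_1$ at a point with label $q$.

Let $K_1$ be the convex cone of nonnegative multiples of the labels in (1), and let $K_2=K_1^*$. The positive multiples of the labels in (2) form the set
\[
K_+=\{q:[q]_0>0>[q]_2,\ [q]_1>0\}.
\]
Put $K_-=K_+^*$ and $K=K_1\cup K_2\cup K_+\cup K_-$. We call the members of $K_+\cup K_-$ \emph{lens polynomials}. Each has one positive and one negative root. Both involutions preserve $[q]_1$ and exchange $K_+$ with $K_-$. The map $q\mapsto\tilde q$ preserves $K_1$ and $K_2$.

\begin{lemma}\label{cones}
If all $[q]_j\ge0$, then $q\in K_1$. If $q\in K_1$, then $[q]_0,[q]_2\ge0$. If $q\in K_1$ and $[q]_1<0$, then $[q]_2>0$ and $q>0$ on $\R$.
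\end{lemma}

\begin{proof}
The set $D$ contains the triangle $\zeta,1,\bar\zeta$ and lies in its angle at $1$. This gives the first two statements. For $q\in K_1$,
\[
0\le q(-1)^2-|z(q)|^2=2(1-r)\big\{[q]_1([q]_0+[q]_2)+2(1+r)[q]_0[q]_2\big\}.
\]
If $[q]_1<0$, then $|[q]_1|<[q]_0+[q]_2$ because $q(-1)>0$. Hence $[q]_1^2<4[q]_0[q]_2$.
\end{proof}

In particular, $K_1\cap K_2$ is the ray through $-t$, which is the label of $(1,1)$. Each ray of $K$ contains exactly one label.

For $\mu,\nu\in\C$ let $J_{\mu,\nu}(x,y)=\frac d{ds}U(e^{s\mu}x,e^{s\nu}y)\big|_{s=0}$. This is defined whenever $x/y$ is off the gluing curves.

\begin{lemma}\label{tangent}
At a point with label $q$, off the gluing curves,
\begin{equation}\label{J}
J_{\mu,\nu}=\varsigma\,\frac p2\Big\{[q]_0\Re\big((\mu-\nu)\zeta\big)+[q]_1\Re(\mu+\nu)+[q]_2\Re\big((\mu-\nu)\bar\zeta\big)\Big\}.
\end{equation}
Every real linear functional of $q$ arises in this way.
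\end{lemma}

\begin{proof}
The right side is unchanged by $(\mu,\nu,q)\mapsto(\nu,\mu,q^*)$, so we need only consider the points in (1) and (2). Both sides are real linear in $(\mu,\nu)$, and for $\mu=\nu$ both equal $pU\,\Re\nu$. It remains to check that $\varsigma J_{\mu,0}=\frac p2\Re(\mu z(q))$.

In (1) this is clear. In (2), formulas \eqref{defu} and \eqref{ids} give
\[
\varsigma J_{\mu,0}=\Re\Big(\mu x\Big[\frac{(p-1)\,i\,\overline{\zeta y}}{\Im\zeta}+\frac{p-2}{\delta}\Big]\Big).
\]
The bracket is affine in $\eta$. It equals $\frac p2$ at $\eta=0$ and $-\frac p2\bar\zeta$ at $\eta=1$. On the other hand, $z(q)=\zeta q(-\bar\zeta)=x(1-\eta-\eta\bar\zeta)$. This proves \eqref{J}. Since $\Re(\mu+\nu)$ and $\mu-\nu$ can be chosen independently, the last statement follows from the linear independence of $\zeta$ and $\bar\zeta$ over $\R$, which holds because $p\ne2$.
\end{proof}

\subsection{\bf The linearized problem}
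Fix $W\in\B$, smooth where $xy\ne0$. Define $\Phi(q)=-W(x,y)$ if $q$ is the label of $(x,y)$, and extend $\Phi$ to $K$ by $\Phi(\theta q)=\theta\Phi(q)$, $\theta\ge0$. Replacing $W$ by $W(y,x)$ or $W(\bar x,\bar y)$ replaces $\Phi(q)$ by $\Phi(q^*)$ or $\Phi(\tilde q)$. We may therefore use both involutions as symmetries.

\begin{lemma}\label{support}
For each nonzero $c\in K_1$ there is a linear functional $T_c$ such that $T_c(c)=\Phi(c)$, $T_c\le\Phi$ on $K_1$, and $T_c(v)\le\Phi(v)$ for every lens polynomial $v$ that shares a positive root with $c$. For $c=-t$ we also have $T_c\le\Phi$ on $K_2$.
\end{lemma}

\begin{proof}
We may assume $c(-1)=1$. Let $\ell$ be an affine function supporting the convex function $-W(\cdot,1)$ at $z(c)$, and put
\[
T_c(q)=[q]_0\ell(\zeta)+[q]_1\ell(1)+[q]_2\ell(\bar\zeta).
\]
Then $T_c(q)=\ell(z(q))$ when $q(-1)=1$, so the first two properties hold.

Suppose that $x=z(c)\ne0$. From $W(x,y)=|y|^pW(x/y,1)$ and $p\,\Re\delta=-2$ we get
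\begin{equation}\label{dy}
-\frac d{d\eta}W(x,1+\eta\bar\delta)\Big|_{\eta=0}=-\ell(x)-\ell(\bar\zeta x),
\end{equation}
and the same with $\delta,\zeta$ in place of $\bar\delta,\bar\zeta$. For $c=-t$ we have $x=1$. The tangent to the convex function $-W(1,\cdot)$ at $1$ then takes the values $-\ell(\zeta),\ell(1),-\ell(\bar\zeta)$ at $\zeta,1,\bar\zeta$. This gives $T_c\le\Phi$ on $K_2$.

For the remaining property we may assume that $v$ is the label of a point $(x,y)$ as in \eqref{lenspoint}. Then $v=(1-\eta)c_1-\eta c_2$, where $c_1=\xi-(1-\xi)t$ is the label of $(x,1)$ and $c_2=-tc_1$ is the label of $(\bar\zeta x,1)$. Concavity of $W$ in $y$ and \eqref{dy} give
\[
\Phi(v)\ge(1-\eta)T_{c_1}(c_1)-\eta T_{c_1}(c_2)=T_{c_1}(v).
\]
Any other label $c\in K_1$ vanishing at the positive root of $v$ is $\theta_1c_1+\theta_2c_2$ with $\theta_1\ge0$ and $\theta_2>0$, by Lemma \ref{cones}. The functional $R=T_{c_1}-T_c$ satisfies $R(c_1)\ge0\ge R(c)$. Hence $R(c_2)\le0$ and $R(v)\ge0$, so $T_c(v)\le\Phi(v)$.
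\end{proof}

Applying $T_{c+v}$, we see that
\begin{equation}\label{move}
\Phi(c+v)\le\Phi(c)+\Phi(v)
\end{equation}
whenever $c,c+v\in K_1$, and $v$ either lies in $K_1$ or is a lens polynomial sharing a positive root with $c$. The next lemma is the central step.

\begin{lemma}\label{zerosum}
If finitely many $q_j\in K$ satisfy $\sum q_j=0$, then $\sum\Phi(q_j)\ge0$.
\end{lemma}

\begin{proof}
The nonnegative linear relations among the $q_j$ form a polyhedral cone, and in dimension three each extreme ray involves at most four of the $q_j$. So we may assume that there are at most four terms. By \eqref{move} and symmetry we may merge the terms in $K_1$ into one term $w_1$, and the remaining terms in $K_2$ into one term $w_2$. These may be zero.

Subtracting a linear functional from $\Phi$ affects neither $\sum\Phi(q_j)$ nor the conclusion of Lemma \ref{support}. We subtract $T_{-t}$, so that
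\[
\Phi(-t)=0,\qquad \Phi\ge0\ \text{ on }K_1\cup K_2.
\]
If there are no lens polynomials, we are done. Otherwise $[w_1]_1+[w_2]_1<0$, and by symmetry we assume $[w_1]_1<0$. Then $w_1>0$ on $\R$ and $[w_1]_2>0$. We claim that
\begin{equation}\label{pay}
\Phi(v)+\theta\Phi(w_1)\ge0\qquad\text{for }v\in K_+,\quad\theta=|[v]_2|/[w_1]_2.
\end{equation}
Indeed, choose $\kappa>0$ so that $c=\theta w_1-\kappa t\in K_1$ vanishes at the positive root of $v$. Then $c+v$ has degree one, has a positive root and is positive at $0$, so it lies in $K_1$. Two applications of \eqref{move} give $0\le\Phi(c+v)\le\theta\Phi(w_1)+\Phi(v)$.

Since $w_1\ne0$, there are at most three lens polynomials. We distinguish three cases.

\smallskip
\emph{Case 1. The lens polynomials all lie in $K_+$, or all lie in $K_-$.} Using $q\mapsto\tilde q$, assume that they lie in $K_+$. Since $[w_2]_2\le0$, the corresponding numbers $\theta$ in \eqref{pay} have sum at most $1$. Adding these inequalities gives the result.

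\smallskip
\emph{Case 2. There is exactly one $v\in K_+$ and one $v'\in K_-$.} Let their roots be $s,-\rho$ and $s',-\rho'$ respectively, with $s,\rho,s',\rho'>0$.

Suppose first that $s\ge s'$ or $\rho\le\rho'$. We claim that
\begin{equation}\label{pair}
\theta\Phi(v)+\theta'\Phi(v')\ge0\quad\text{if }\theta,\theta'>0\text{ and }q:=\theta v+\theta'v'\notin K_+\cup K_-.
\end{equation}
The involution $*$ exchanges the two alternatives, so we prove this for $s\ge s'$. The polynomials $a_s=1-t/s$ and $b_s=t^2-st$ lie in $K_1$, and $v=[v]_0a_s+[v]_2b_s$. Define the linear functional $\Lambda=\Phi(a_s)[\,\cdot\,]_0+\Phi(b_s)[\,\cdot\,]_2$. By \eqref{move}, $\Phi(v)\ge\Lambda(v)$. The differences $a_{s'}-a_s$ and $b_s-b_{s'}$ are nonnegative multiples of $-t$, so $\Phi(a_{s'})\le\Phi(a_s)$ and $\Phi(b_s)\le\Phi(b_{s'})$. Therefore
\[
\Phi(v')\ge[v']_0\Phi(a_{s'})+[v']_2\Phi(b_{s'})\ge\Lambda(v').
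\]
Now $[q]_1>0$, $q(s)=\theta'v'(s)\ge0$, and $[q]_0,[q]_2$ do not have opposite signs. Thus $[q]_0,[q]_2\ge0$ and $\Lambda(q)\ge0$, which proves \eqref{pair}.

If $v+v'\notin K_+\cup K_-$, we are done. Otherwise we may assume $v+v'\in K_+$, since $q\mapsto\tilde q$ preserves each of the two alternatives. Choose $\theta\in(0,1)$ with $[\theta v+v']_2=0$. Then $\theta\Phi(v)+\Phi(v')\ge0$ by \eqref{pair}. Also $(1-\theta)|[v]_2|=[w_1]_2+[w_2]_2\le[w_1]_2$, so $(1-\theta)\Phi(v)+\Phi(w_1)\ge0$ by \eqref{pay}. We add the two inequalities.

Suppose now that $s<s'$ and $\rho'<\rho$. Then $v(s')<0$ and $v'(s)<0$, so there are $\theta,\theta'>0$ and $\kappa\in\R$ with
\[
w_1+\theta v+\theta'v'=\kappa c,\qquad c=(t-s)(t-s')\in K_1.
\]
On $(-\rho,-\rho')$ the three terms on the left are positive, hence $\kappa>0$. Applying $T_c$ gives $\Phi(\kappa c)\le\Phi(w_1)+\theta\Phi(v)+\theta'\Phi(v')$. With $\gamma=\min(1,1/\theta,1/\theta')$, replace $w_1,v,v'$ by
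\[
(1-\gamma)w_1+\gamma\kappa c,\qquad(1-\gamma\theta)v,\qquad(1-\gamma\theta')v'.
\]
The sum of the polynomials is still zero, and the sum of the values of $\Phi$ has not increased. If a lens polynomial has disappeared, we are in a case already settled. If not, then $\gamma=1$ and the new $w_1$ has $[w_1]_1>0$, so $[w_2]_1<0$. Apply $*$, which preserves the present assumption on the roots, and repeat the step. This time a lens polynomial must disappear, since otherwise all four terms would have $[\,\cdot\,]_1>0$.

\smallskip
\emph{Case 3. There are three lens polynomials, and both $K_+$ and $K_-$ occur.} Then $w_2=0$. Using $q\mapsto\tilde q$, assume that $v_1,v_2\in K_+$ and $v_3\in K_-$. Let $s_j$ be their positive roots, with $s_1\le s_2$. We have
\begin{equation}\label{ats3}
v_1(s_3)+v_2(s_3)+w_1(s_3)=0,\qquad w_1(s_3)>0,
\end{equation}
so $s_1<s_3$. Put $c=(t-s_1)(t-s_3)$ and change the normalization by subtracting $T_c$ from $\Phi$. Now $\Phi(c)=0$, and $\Phi\ge0$ on $K_1$ and at $v_1,v_3$. If $s_2\in\{s_1,s_3\}$, then $\Phi(v_2)\ge0$ as well, and we are done.

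Otherwise let $q=w_1$ if $s_2<s_3$, and $q=v_1$ if $s_2>s_3$. In both cases
\[
\theta:=-\frac{v_2(s_3)}{q(s_3)}\in(0,1),\qquad \kappa:=-\frac{\theta q(s_2)}{c(s_2)}>0,
\]
the first by \eqref{ats3}. The polynomial $c'=\kappa c+\theta q$ vanishes at $s_2$. It lies in $K_1$: this is clear if $q=w_1$, and if $q=v_1$ it has the roots $s_1,s_2$ and is positive at $0$. Likewise $c'+v_2$ has the roots $s_2,s_3$ and lies in $K_1$. By \eqref{move},
\[
0\le\Phi(c'+v_2)\le\Phi(c')+\Phi(v_2)\le\theta\Phi(q)+\Phi(v_2).
\]
What remains of the sum is nonnegative.
\end{proof}

\begin{prop}\label{linear}
If $W\in\B$ is smooth where $xy\ne0$, then $W-U\le J_{\mu,\nu}$ almost everywhere, for some $\mu,\nu\in\C$.
\end{prop}

\begin{proof}
The set $K$ contains the half-space $[q]_1>0$. It also contains the label of $(-1,1)$, for which $[q]_1<0$. So every polynomial of degree at most two is a finite sum of members of $K$. Let
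\[
\pi(q)=\inf\Big\{\sum\Phi(q_j):q_j\in K,\ \sum q_j=q\Big\}.
\]
By Lemma \ref{zerosum}, $\pi$ is finite, and it is sublinear. By the Hahn--Banach theorem there is a linear functional $T\le\pi$, and then $T\le\Phi$ on $K$. Lemma \ref{tangent}, applied to $-T$, and homogeneity give $W\le J_{\mu,\nu}$ almost everywhere. Finally, $J_{\mu,\nu}-U=J_{\mu-1/p,\,\nu-1/p}$.
\end{proof}

\subsection{\bf Removing the linearization}
For $W\in\B$ put
\[
m_W(\alpha,\beta)=\max_{\Sp}\,(W-U_{\alpha,\beta}).
\]
This function is continuous. Evaluating at $(1,0)$ and $(0,1)$ shows that it tends to $+\infty$ as $|\alpha|+|\beta|\to\infty$. Hence it attains its minimum.

\begin{lemma}\label{descent}
If $\alpha\beta\ne0$ and $m:=m_W(\alpha,\beta)>0$, then $(\alpha,\beta)$ is not a minimum point of $m_W$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop}(i), choose $W'\in\B$, smooth where $xy\ne0$, with $|W-W'|\le m/2$ on $\Sp$. Let $\mu,\nu$ be given by Proposition \ref{linear} for $W'(x/\alpha,y/\beta)$, and put $P_s=U_{\alpha e^{s\mu},\beta e^{s\nu}}$. The function $U$ is locally Lipschitz, being finite and biconcave. By Fubini's theorem, for $s>0$,
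\[
P_s(x,y)-P_0(x,y)\ge\int_0^s(W'-P_0)(e^{s'\mu}x,e^{s'\nu}y)\,ds'
\]
for almost every $(x,y)$, and by continuity for every $(x,y)$. Thus, uniformly on $\Sp$ as $s\downarrow0$,
\[
W-P_s\le(1-s)(W-P_0)+\tfrac12sm+o(s)\le m-\tfrac12sm+o(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{dominate}]
If $W\le0$, take $\alpha=\beta=0$. Otherwise choose $(x_0,y_0)\in\Sp$ with $m_0:=W(x_0,y_0)>0$. Then $x_0y_0\ne0$. Since $U(\varsigma,1)>0$, there are $\alpha_0,\beta_0$ with $U_{\alpha_0,\beta_0}(x_0,y_0)=m_0$. For $0\le\theta\le1$ let
\[
W_\theta=(1-\theta)U_{\alpha_0,\beta_0}+\theta W\in\B,\qquad m(\theta)=\min_{\alpha,\beta}m_{W_\theta}(\alpha,\beta).
\]
The function $m(\theta)$ is continuous and $m(0)\le0$. If $\alpha\beta=0$, then $U_{\alpha,\beta}\le0$, so $m_{W_\theta}(\alpha,\beta)\ge m_0$. Together with Lemma \ref{descent}, this shows that $m(\theta)$ never lies in $(0,m_0)$. Hence $m(1)\le0$.
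\end{proof}

\section{\bf Proving the main result}\label{proofs}

\begin{proof}[Proof of Theorem \ref{universal}]
The case $p=2$ was settled in Section \ref{properties}. Let $p\ne2$. By Proposition \ref{burk}, \eqref{ineq} holds if and only if $V$ has a majorant in $\B$. Each $U_{\alpha,\beta}$ belongs to $\B$ by Proposition \ref{concave}, and each member of $\B$ lies below some $U_{\alpha,\beta}$ by Theorem \ref{dominate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The estimate with a constant $C$ is \eqref{ineq} for
\[
V(x,y)=\|(x-y)a+(x+y)b\|_E^p-C^p|x+y|^p.
\]
By Theorem \ref{universal}, it holds if and only if $V\le U_{2\alpha,2\beta}$ for some $\alpha,\beta$. By homogeneity and continuity it is enough to test this at $x=\frac{1+w}2$, $y=\frac{1-w}2$, $w\in\C$. There it reads
\[
\|wa+b\|_E^p-U\big(\alpha(1+w),\beta(1-w)\big)\le C^p.
\]
The best constant is finite by Burkholder's theorem, and the estimate holds with that constant. This proves \eqref{formula}, including the attainment of the minimum.
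\end{proof}

\begin{remark}
For $p\ne2$, no function $U_{\alpha,\beta}$ with $\alpha\beta\ne0$ can be left out of Theorem \ref{universal}. By scaling, it suffices to show that $U\le U_{\alpha,\beta}$ forces equality. The difference $U_{\alpha,\beta}(\cdot,1)-U(\cdot,1)$ is then concave and nonnegative on $D$. By Proposition \ref{prop}(ii) it vanishes at the interior point $r$, hence on all of $D$. Comparing the two affine functions near $0$ gives $\alpha=\beta$ and $|\beta|=1$.
\end{remark}

\section{Addendum: imaginary perturbations}

Here we prove Theorem \ref{closed}. For $p=2$ it follows from orthogonality. The adjoint of the transform by $\e_k+i\sigma$ is the transform by $\e_k-i\sigma$. The numbers $A$, $B$ and $\sqrt{p-1}/|p-2|$ do not change when $p$ is replaced by its conjugate exponent. So we assume $p>2$, and in this section we write
\[
k=p-1,\qquad n=\frac p2-1,\qquad \vt=\arctan\frac\sigma A.
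\]

\subsection{\bf A change of variables and the lower bound}
Consider the linear forms
\begin{gather*}
g=\frac{x+y}{1+r},\qquad f=\frac{x-y}{1-r},\\
G=g\cos\tfrac\vt2+if\sin\tfrac\vt2,\qquad F=f\cos\tfrac\vt2-ig\sin\tfrac\vt2.
\end{gather*}
At $(1,0)$ and $(0,1)$ we have $f=kg$ and $f=-kg$ respectively, so there
\[
\frac GF=\frac{\pm\cos\vt+iA\sin\vt}{A+B\cos\vt}=\frac{\pm1+i\sigma}N.
\]
With $x'=F(1,0)x$ and $y'=F(0,1)y$, this means that $F=x'+y'$ and $NG=(1+i\sigma)x'+(-1+i\sigma)y'$. By Proposition \ref{burk}, $C_p(i\sigma,\tau)\le C$ if and only if
\begin{equation}\label{obstacle}
(N^2|G|^2+\tau^2|F|^2)^{\frac p2}-C^p|F|^p
\end{equation}
has a majorant in $\B$. At $(r,1)$ and $(1,r)$ we have $|F|=|G|=1$. Proposition \ref{prop}(ii) therefore gives $C_p(i\sigma,\tau)\ge(N^2+\tau^2)^{1/2}$ for all real $\sigma,\tau$.

\subsection{\bf The upper bound for $|\sigma|\le1$}
By the triangle inequality in $L^{p/2}$, used as in \cite{BJV}, it is enough to treat $\tau=0$. That case follows from the next lemma and Proposition \ref{concave}.

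\begin{lemma}
If $p>2$ and $|\sigma|\le1$, then $|G|^p-|F|^p\le\frac{p^2}k\,U\cos\vt$ on $\C^2$.
\end{lemma}

\begin{proof}
Exchanging $x$ and $y$ has the same effect as changing the sign of $\sigma$. It therefore suffices to consider two kinds of points. At $(1,y)$ with $y=r+\frac2p(Z+iY)\in D$, where $Z,Y$ are real,
\[
f=1-(Z+iY),\qquad g=1+(Z+iY)/k,\qquad \Im(f\bar g)=-pY/k.
\]
At a point \eqref{lenspoint}, with $S=\xi+\eta=1-Z$ and $\Delta=\xi-\eta$,
\[
f=-\Delta+i\sqrt k\,S,\qquad g=\frac{p-S+i\sqrt k\,\Delta}k,\qquad \Im(f\bar g)=\frac{pS-S^2+\Delta^2}{\sqrt k}.
\]
Here we define $Y$ by $Y^2=\frac kp(kS^2+\Delta^2)$. In both cases $U=Z\le1$. Put $X=Z-\frac nk(Z^2+Y^2)$. Substituting, and using $|\Delta|\le S$ in the lens, we find in both cases
\begin{equation}\label{three}
\begin{gathered}
|g|^2-|f|^2=\frac{2p}kX,\qquad |\Im(f\bar g)|\le\Big(\frac pk\Big)^{\frac32}|Y|,\\
\frac{k|g|^2+|f|^2}p\le1+\frac{Z^2+Y^2}k.
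\end{gathered}
\end{equation}
Moreover, $|G|^2$ and $|F|^2$ are equal to
\begin{equation}\label{GF}
\tfrac12(|g|^2+|f|^2)-\Im(f\bar g)\sin\vt\pm\tfrac12(|g|^2-|f|^2)\cos\vt,
\end{equation}
with the upper and the lower sign respectively. Define $M>0$ by
\[
M^n=\int_0^1\big(t|G|^2+(1-t)|F|^2\big)^n\,dt.
\]
Then $|G|^p-|F|^p=\frac{p^2}kXM^n\cos\vt$, and we must prove that $XM^n\le Z$. This is clear if $X\le0\le Z$. Otherwise put $T=(Z^2+Y^2)/Z$, so that $X/Z=1-nT/k$.

Let $\kappa=\frac14p^2\sin^2\vt$ and $\kappa'=p\kappa/k$. Since $\sin^2\vt\le1/(A^2+1)$,
\begin{equation}\label{kappa}
\kappa\le\frac{p^2}{4(A+1)}=\frac k2,\qquad \kappa\le\frac{(k+1)^2}{k^2+6}\le\frac76.
\end{equation}

\emph{Case $X>0$.} Here $0<Z\le1$ and $|G|>|F|$. Define $w>1$ by $w^{-n}=1-nT/k$. We need $M\le w$. Let $m=\min(n,1)$ and $\theta=(k-m)/p\ge\frac12$. Then $M\le\theta|G|^2+(1-\theta)|F|^2$. For $n\le1$ this is Jensen's inequality. For $n\ge1$ it follows from Minkowski's inequality and $(n+1)^{-1/n}\le n/(n+1)$. By \eqref{three} and \eqref{GF},
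\[
k(M-1)\le ZT-2mX+2\sqrt{\kappa'}\,|Y|.
\]
For any $H>0$ we have $2\sqrt{\kappa'}\,|Y|\le H(T-Z)+\kappa'Z/H$, and so
\begin{equation}\label{H}
k(M-1)\le HT+Z\big[T-2mw^{-n}-H+\kappa'/H\big].
\end{equation}

If $n\le1$, take $H=k(w-1)/T=n(w-1)/(1-w^{-n})$. Since $\sinh nt\le n\sinh t$ for $t\ge0$, we have $H\ge w^{(n+1)/2}\ge w^n$. Therefore
\begin{align*}
H^2-HT+2nHw^{-n}&\ge w(1+n\log w)-(2n+1)(w-1)+2n\\
&=1+n(w\log w-2w+4)\ge1+(4-e)n\ge\kappa',
\end{align*}
because $\kappa'\le1+n$ by \eqref{kappa}. The bracket in \eqref{H} is nonpositive, and $M\le w$.

If $n\ge1$, take $H=1$. As $T\le k(w-1)$ and $Z\le1$, it suffices to show that $2T-2w^{-n}-1+\kappa'\le k(w-1)$. This is equivalent to
\[
nw+\Big(3-\frac1k\Big)w^{-n}\ge n+2+(\kappa'-1)\frac nk.
\]
By the inequality of arithmetic and geometric means, the left side is at least $\frac p2(3-\frac1k)^{2/p}$. By \eqref{kappa},
\[
(\kappa'-1)\frac{2n}k\le\frac{(k+7)(k-1)}{6k^2}\le\frac16+\frac1p,
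\]
so the right side is at most $\frac p2(1+\frac{13}{12p})^2$. Finally, since $p\ge4$ and $\log(1+t)\le t-\frac{t^2}2+\frac{t^3}3$,
\[
p\log\Big(1+\frac{13}{12p}\Big)\le1.084-\frac{0.48}p<\log3-\frac1{2p}\le\log3-\frac1{3k-1}\le\log\Big(3-\frac1k\Big).
\]

\emph{Case $Z<0$.} The point is of the first kind, and we need $M^{-n}\le1+n|T|/k$. We may assume $M<1$. Convexity of $t^{p-1}$ gives $\sqrt M\ge\frac12(|G|+|F|)$. With $h=\frac12(g+f)=1-\frac nk(Z+iY)$ we have
\[
e^{i\vt/2}G+e^{-i\vt/2}F=2h\cos\vt,\qquad e^{-i\vt/2}G+e^{i\vt/2}F=2h-\frac{ip}k(Z+iY)\sin\vt.
\]
Taking real parts, we obtain $\sqrt M\ge\cos\vt$ and
\[
k(1-\sqrt M)\le\sqrt\kappa\,|Y|-n|Z|\le\frac{Y^2}{\sqrt8\,|Z|}+\Big(\frac\kappa{\sqrt2}-n\Big)|Z|\le\frac{|T|}{\sqrt8},
\]
where we used $\kappa\le n+\frac12$. Next, $\log(1+t)\le t/\sqrt{1+t}$ gives
\[
-k\log\cos\vt\le\frac k{2A\sqrt{A^2+1}}\le\frac2{\sqrt{k^2+8+14k^{-2}}}\le\frac2{\sqrt{15}}.
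\]
Hence $1+\cos^{-k}\vt<2.7<\sqrt8$. By convexity of $t^{-k}$,
\[
M^{-n}-1=2n\int_{\sqrt M}^1t^{-k}\,dt\le n(1-\sqrt M)(1+\cos^{-k}\vt)\le\frac nk|T|.\qedhere
\]
\end{proof}

\subsection{\bf The closed form fails for large $\sigma$}
Suppose that $C_p(i\sigma,0)=N$. By \eqref{obstacle}, $V=|G|^p-|F|^p$ has a majorant $W\in\B$. Since $V(r,1)=V(1,r)=0$, Proposition \ref{prop}(ii) forces $W(1,r)=0$. Thus the concave function $W(1,\cdot)$ touches $V(1,\cdot)$ from above at $r$, and the Hessian of $V(1,\cdot)$ at $r$ is negative semidefinite. In the notation of the last proof,
\[
XM^n=Z-\frac nk\big(kZ^2-pZY\sin\vt+Y^2\big)+O(|Z|^3+|Y|^3).
\]
Therefore $p^2\sin^2\vt\le4k$, that is, $|\sigma|\le2A\sqrt{p-1}/(p-2)$. Since $C_p(i\sigma,0)\ge N$ for all $\sigma$, this completes the proof of Theorem \ref{closed}. \qed

\end{document}
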